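\documentclass[reprint,onecolumn,aps,amsmath,amssymb]{revtex4-1}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\begin{document}

\title{Long-time form of dispersive shock waves in the cylindrical Gardner equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The dispersive shock wave (DSW) of the cylindrical Gardner (cG) equation has so far been described by solving its Whitham system numerically. Here its long-time form is found analytically and proved. We allow any smooth step-like initial condition with a downward jump of any size, and any fixed dispersion. The rescaled solution converges in mean square, up to a local phase, to one explicit self-similar modulated cnoidal wave. This wave has no trailing edge, and its amplitude at the leading edge is $\sqrt3$ times the local jump. The proof combines an almost conserved spectral quantity with a first-moment inequality and uses no inverse scattering.
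\end{abstract}
\maketitle

\section{INTRODUCTION}

The cylindrical Gardner (cG) equation
\begin{equation}\label{cG}
f_t+6ff_\eta-6f^2f_\eta+\frac{f}{2t+t_0}+\epsilon^2f_{\eta\eta\eta}=0,\qquad t_0>0,
\end{equation}
models long internal waves with a diverging front. With $\eta=x+y^2/(4t+2t_0)$, its solutions also solve the Gardner--Kadomtsev--Petviashvili equation. Aslanova, Ahmetolan and Demirci \cite{AAD} obtained this reduction and formally derived the cG--Whitham system. They integrated that system numerically for a step from $f^-$ to $f^+$ with $0\le f^+<f^-\le1/2$, and compared the resulting DSW with a simulation.

Modulation theory is due to Whitham \cite{W}. Gurevich and Pitaevskii \cite{GP} used it to construct the DSW of the Korteweg--de Vries (KdV) equation, whose leading amplitude is twice the jump. The Riemann problem for the planar Gardner equation was classified in \cite{Kam}. For KdV, such descriptions have been proved by inverse scattering, both at small dispersion \cite{LL} and at large times \cite{EGKT}. With variable coefficients the leading wave need not behave as an isolated soliton \cite{EGK}, so the edge cannot in general be found by a local argument.

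For the integrable cylindrical KdV (cKdV) equation, the Whitham system was solved numerically in \cite{ADM}. The closest result to ours is a recent preprint of Quastel and Rodriguez \cite[Theorem 1.5]{QR}. For cKdV with an exact step, they compute the weak limits of the solution and of its square as $\epsilon\to0$ at finite times. They identify these limits with averages over an exact Whitham solution and give both edges. In the variable $\xi$ used below, their edges tend to $-\infty$ and $1/\sqrt3$ at large times, so for cKdV these values are implicit in their work. Their theorem does not cover the cubic term, fixed $\epsilon$ or general step-like data, and it does not determine the waveform.

In this paper we determine the long-time behavior of the cG equation itself, for which no Lax pair is known. No modulation ansatz is assumed: the cnoidal waveform is part of the conclusion. There is no restriction on $f^\pm$, so the steps that produce solibores in the planar problem are included.

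Several tools are borrowed. They are the Miura map \cite{Mi}, the cKdV Lax pair \cite{CD}, the conservation law for the diagonal Green function (see \cite{KV}), the scalar Riemann--Hilbert construction of Whitham solutions \cite{EKV}, and the Weyl-function identities of \cite{JM,Ko,DS}. The main step shows that, for given spectral invariants, the modulated wave has the least possible mass ahead of every point. A first-moment inequality then forces equality.

Section \ref{s2} states the theorem, rescales the equation and proves the moment inequality. Section \ref{s3} constructs the self-similar wave, and Section \ref{s4} derives the spectral conservation law. Section \ref{s5} compares the true solution with the self-similar wave, and Section \ref{s6} concludes. The energy estimates are in the Appendix.

\section{THE CYLINDRICAL GARDNER EQUATION AT LARGE TIMES}\label{s2}

Fix $\epsilon>0$ and $t_0>0$. Let $f(\eta,0)$ be real and differ by a Schwartz function from a $\tanh$ profile with limits $f^\pm$ at $\pm\infty$. The solution exists for all $t\ge0$ in the corresponding class (see the Appendix). Put
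\[
\tau=t+t_0/2,\qquad A_\pm=f^\pm\sqrt{t_0/2},\qquad \Delta=A_--A_+ .
\]
Then $f\to A_\pm/\sqrt\tau$ as $\eta\to\pm\infty$, and the local jump is $\Delta/\sqrt\tau$.

For $\beta_1<0<\beta_2<\beta_3$, let $P(\lambda)=\prod_i(\lambda-\beta_i)$. Let $\nu$ be the measure $d\zeta/(2\pi\sqrt{|\zeta P(\zeta)|})$ on $(\beta_2,\beta_3)$. We determine $\beta_i(\xi)$ from
\begin{equation}\label{hod}
\int d\nu=1,\qquad 2\int\zeta\,d\nu-\sum_i\beta_i=\xi,\qquad
\int_{\beta_1}^{\beta_2}\sqrt{|P(\lambda)|}\int\frac{d\nu(\zeta)}{\zeta-\lambda}\,d\lambda=\sqrt{\beta_2}.
\end{equation}
For $\xi<1/\sqrt3$, define $\cU=\xi+\cV$ with
\begin{equation}\label{cn}
\cV(\theta;\xi)=\beta_1-\beta_2+\beta_3+2(\beta_2-\beta_1)\,\mathrm{cn}^2\big(\sqrt{\beta_3-\beta_1}\,\theta,m\big),\qquad
m^2=\frac{\beta_2-\beta_1}{\beta_3-\beta_1}.
\end{equation}
For $\xi\ge1/\sqrt3$, put $\cV=-\xi$ and $\cU=0$. Brackets $\av\cdot$ denote period averages, and $v_i$ are the Whitham velocities of $u_t+6uu_x+u_{xxx}=0$.

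\medskip\noindent\textbf{Theorem.}
{\itshape (a) For each $\xi<1/\sqrt3$, Eqs.~\eqref{hod} have exactly one solution. It is smooth in $\xi$ and satisfies
\begin{equation}\label{ode}
v_i(\beta)\frac{d\beta_i}{d\xi}+6\beta_i=0,\qquad i=1,2,3.
\end{equation}
The amplitude $2(\beta_2-\beta_1)$ increases with $\xi$. It is comparable to $1/|\xi|$ as $\xi\to-\infty$ and tends to $\sqrt3$ as $\xi\to1/\sqrt3$.

(b) Let $f^->f^+$, and put
\[
h(\xi,\tau)=\frac{\sqrt\tau\,f\big(12(A_++\Delta\xi)\sqrt\tau,\,t\big)-A_+}{\Delta},\qquad
\delta(\tau)=\frac{\epsilon}{12\Delta^{3/2}\tau^{1/4}}.
\]
Then $h-\av\cU\to0$ weakly in $L^2(\mathbb R)$ as $\tau\to\infty$. Moreover, for every $L>0$,
\begin{equation}\label{main}
\lim_{\tau\to\infty}\int_{\mathbb R}\min_{\theta_0}\int_{-L}^{L}
\big|h(\xi+\delta\theta,\tau)-\cU(\theta-\theta_0;\xi)\big|^2d\theta\,d\xi=0 .
\end{equation}

(c) Let $f^-\le f^+$, and let $S_r(y)$ be $y/12$ clipped to $[A_-,A_+]$. Then $\sqrt\tau f(y\sqrt\tau,t)-S_r(y)\to0$ in $L^2(dy)$.}
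\medskip

Equation \eqref{ode} says that $r_i=[A_++\Delta(\xi+\beta_i)]/\sqrt\tau$ solves
\[
\partial_tr_i+v_i(r)\partial_\eta r_i+\frac{2r_i-v_i(r)/6}{2t+t_0}=0.
\]
This is the modulation system of Eq.~\eqref{cG} without the cubic term \cite{ADM}.

From now on $\Delta>0$, and $\|\cdot\|$ is the $L^2$ norm. Let $\psi=\sqrt\tau f$, and let $\psi_{\rm st}=A_\pm$ for $\pm\eta>0$. The Appendix proves (c) and the bounds
\begin{equation}\label{apriori}
\|\psi-\psi_{\rm st}\|^2\le C\tau^{1/2},\qquad \|\psi_\eta\|^2+\|\psi\|_\infty\le C\tau^{1/6}.
\end{equation}

For a large time $T$, write $\delta=\delta(T)$ and
\[
\tau=Ts,\qquad \eta=12A_+\sqrt\tau-6A_+^2\log\tau+12\Delta\sqrt T\,\xi,\qquad H(\xi,s)=\frac{\psi-A_+}{\Delta},
\]
where $t_0/(2T)\le s\le1$. Then $H(\cdot,1)$ is a translate of $h(\cdot,T)$ by $o(1)$. It suffices to prove (b) along a subsequence of an arbitrary sequence $T\to\infty$, so we pass to subsequences freely. Let $\Theta$ be the indicator function of $\xi<0$.

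The Miura variable $u=f-f^2+\epsilon f_\eta$ satisfies
\[
u_t+6uu_\eta+\epsilon^2u_{\eta\eta\eta}+\frac u{2\tau}=\frac{f^2}{2\tau}.
\]
Let $u_+$ be its limit at $+\infty$, and put $U=\sqrt T(u-u_+)/\Delta$. Then
\begin{equation}\label{U}
12U_s+6UU_\xi+\delta^2U_{\xi\xi\xi}+\frac6sU=F,\qquad F=\frac{6(\psi^2-A_+^2)}{\Delta\sqrt T s^2}.
\end{equation}
For fixed $s$, the limits of $U$ and $F$ at $-\infty$ are $U_-=s^{-1/2}+O(T^{-1/2})$ and $F_-=O(T^{-1/2})$. Put $Z=U-U_-\Theta$ and $\tilde F=F-F_-\Theta$. By \eqref{apriori},
\begin{equation}\label{small}
\|H-\Theta\|^2\le C\sqrt s,\qquad \|Z\|^2\le C/\sqrt s,\qquad
\|\tilde F\|+\|\tilde F\|_\infty\to0,
\end{equation}
where the last limit is locally uniform in $s>0$. Also $\|Z-(H-\Theta)\|\to0$ at $s=1$.

We now derive the moment inequality. In terms of $H$, Eq.~\eqref{cG} reads
\[
H_s+\partial_\xi\Big[\frac{(1+e)H^2}{4\sqrt s}+\frac{\delta^2}{12}H_{\xi\xi}\Big]=0,\qquad
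e=-\frac{6A_++2\Delta H}{3\sqrt{Ts}}=O\big((Ts)^{-1/3}\big).
\]
Multiplying by $1$ and by $2H-1$ and integrating gives, uniformly in $s$,
\begin{equation}\label{ints}
\int(H-\Theta)\,d\xi=\frac{\sqrt s}2+o(1),\qquad \int H(H-1)\,d\xi=\frac{\sqrt s}6+o(1).
\end{equation}

Let $M_T=\int_\xi^\infty H$ and $D_T=M_T-(\sqrt s/2-\xi)_+$. The derivative $\partial_sM_T$ is the flux in brackets above, and $\partial_\xi M_T=-H$. Hence, along a subsequence, $M_T\to M$ and $D_T\to D$ locally uniformly.

Integrate the flux in $s$ and use $H^2=\Theta+2\Theta(H-\Theta)+(H-\Theta)^2$. This shows that $D(\cdot,s)$ is bounded in $L^1+L^2$, uniformly in $s$, and is integrable on $\xi>0$. Since $D_\xi\in L^2$, it also vanishes at $\pm\infty$.

Let $0\le\chi\le1$ be a smooth cutoff, equal to $1$ on $|\xi|\le\Lambda$ and to $0$ on $|\xi|\ge2\Lambda$, obtained by dilating a fixed function. We test against $\chi$ the equation
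\[
\partial_sD_T+\frac{\partial_\xi D_T}{4\sqrt s}=\frac{H(H-1)+eH^2}{4\sqrt s}+\frac{\delta^2}{12}H_{\xi\xi}.
\]
For $\xi>\Lambda$ we have $H(H-1)\ge-H=\partial_\xi D_T$. For $\xi<-\Lambda$ we have $H(H-1)\ge H-1=-\partial_\xi D_T$. Therefore \eqref{ints} gives
\[
\int\chi H(H-1)\le\frac{\sqrt s}6+\int|\chi'D_T|+o(1).
\]
Integrating in $s$ and letting $T\to\infty$, we obtain
\begin{equation}\label{moment}
\int\chi\,D(\xi,1)\,d\xi\le\frac1{24}+C\Lambda^{-1/2}.
\end{equation}

\section{SELF-SIMILAR SOLUTION OF THE MODULATION EQUATIONS}\label{s3}

Let $\Sigma=(-\infty,\beta_1]\cup[\beta_2,\beta_3]$. We take $\sqrt P$ analytic off $\Sigma$ and positive for $\lambda>\beta_3$, so it is negative in the gap $(\beta_1,\beta_2)$. Let $\tilde\nu$ be the measure on $(\beta_1,0)$ given by the same formula as $\nu$. Comparing jumps across the cuts gives
\begin{equation}\label{Phi}
\Phi(\lambda):=-\sqrt P\int\frac{d\nu(\zeta)}{\lambda-\zeta}
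=-\frac1{2\sqrt\lambda}-\sqrt P\int\frac{d\tilde\nu(\zeta)}{\lambda-\zeta}.
\end{equation}
In particular $\nu$ and $\tilde\nu$ have equal masses, and $\int\zeta\,d\nu=\frac12+\int\zeta\,d\tilde\nu$. Equations \eqref{hod} are equivalent to
\begin{equation}\label{hod2}
\Phi=-\sqrt{\lambda+\xi}+O(\lambda^{-3/2}),\qquad \int_{\beta_1}^{\beta_2}\Phi\,d\lambda=-\sqrt{\beta_2}.
\end{equation}

Fix $m\in(0,1)$ and write $\beta=\varrho\,(-c,\,m^2-c,\,1-c)$, with $0<c<m^2$ and $\varrho>0$. Let $P_0(\lambda)=\lambda(\lambda-m^2)(\lambda-1)$. The third equation in \eqref{hod} becomes
\[
\Gamma(c):=\sqrt{m^2-c}-\int_{m^2}^1\frac{\kappa(\zeta)\,d\zeta}{\sqrt{\zeta-c}}=0,\qquad
\kappa(\zeta)=\frac1{2\pi\sqrt{|P_0(\zeta)|}}\int_0^{m^2}\frac{\sqrt{|P_0(\lambda)|}}{\zeta-\lambda}\,d\lambda .
\]
We have $\Gamma'<0$, and $\Gamma<0$ near $c=m^2$. At $c=0$ the measure $\tilde\nu$ becomes a positive point mass at the origin. With $\varrho=1$, Eq.~\eqref{Phi} then gives $\Gamma(0)=\int_0^{m^2}\big(\Phi+\frac1{2\sqrt\lambda}\big)d\lambda>0$. So there is a unique root $c(m)$, and it is smooth.

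The first equation in \eqref{hod} now fixes $\varrho$. In terms of the complete elliptic integral $K$ it reads
\begin{equation}\label{Kn}
K(n)=\pi\sqrt{\beta_3(\beta_2-\beta_1)},\qquad 1-n^2=\frac{\beta_2(\beta_3-\beta_1)}{\beta_3(\beta_2-\beta_1)}.
\end{equation}
The second equation then defines $\xi(m)$.

As $m\to1$, we have $\int\kappa\to1/3$, so $c\to2/3$. Hence
\begin{equation}\label{edge}
\beta\to\frac{(-2,1,1)}{2\sqrt3},\qquad \xi\to\frac1{\sqrt3}.
\end{equation}
As $m\to0$, $\kappa$ is bounded below on $(m^2,2m^2)$, so $\Gamma=0$ implies $m^2-c\ge m^2/C$. Thus $K(n)$ stays bounded. By \eqref{Kn}, $\beta_3\asymp1/m$ and $\beta_2-\beta_1\asymp m$. It follows that
\begin{equation}\label{tail}
\xi=1+2\int\zeta\,d\tilde\nu-\sum_i\beta_i=1-\beta_3+O(m)\to-\infty .
\end{equation}

Next we show that $\xi(m)$ is monotone. Define the quasimomentum
\[
p_*(\lambda)=\int_{\beta_3}^\lambda\frac{(\zeta-\bar d)\,d\zeta}{2\sqrt{P(\zeta)}}
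=\sqrt\lambda-\frac{\av\cV}{2\sqrt\lambda}+O(\lambda^{-3/2}),
\]
where $\bar d\in(\beta_1,\beta_2)$ makes the integral over the gap vanish. By \eqref{Phi}, $\sqrt P\,\partial_m\Phi$ is entire. By \eqref{hod2}, it equals $-\xi_m\lambda/2+O(1)$ at infinity. Differentiating the gap condition, with $\Phi(\beta_1)=0$ and $\Phi(\beta_2)=-1/(2\sqrt{\beta_2})$, shows that $\partial_m\Phi$ has zero gap integral. Therefore
\begin{equation}\label{dm}
\partial_m\Phi=-\xi_m\,\partial_\lambda p_* .
\end{equation}

Put
\[
Q_1=\int\frac{d\nu}{\zeta-\beta_1}>0,\qquad Q_i=\int\frac{d\tilde\nu}{\zeta-\beta_i}<0\quad(i=2,3).
\]
The singular parts of \eqref{dm} at the branch points give
\begin{equation}\label{sing}
P'(\beta_i)Q_i\,\partial_m\beta_i=\xi_m(\beta_i-\bar d).
\end{equation}
If $\xi_m$ vanished, so would all $\partial_m\beta_i$. This is impossible, because $m$ is a smooth function of $\beta$. Hence $\xi(m)$ maps $(0,1)$ increasingly onto $(-\infty,1/\sqrt3)$. By \eqref{sing}, $\beta_1$ and $\beta_3$ decrease while $\beta_2$ increases.

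Set $\Omega_*=\int_{\beta_3}^\lambda\Phi-\sqrt{\beta_3}$. By \eqref{Phi} and \eqref{hod2}, $\re\Omega_*$ is continuous on $\mathbb C$, harmonic off $\Sigma$, and
\begin{equation}\label{onS}
\re\Omega_*=-\re\sqrt\lambda\quad\text{on }\Sigma .
\end{equation}
The constant term of $\Omega_*$ at infinity is real, and by \eqref{onS} it is zero.

The function $q=3(\Omega_*-2\lambda\Phi)$ is imaginary on $\Sigma$ and equals $4\lambda^{3/2}+O(\lambda^{-1/2})$ at infinity. Also $\sqrt P\,q'$ is a polynomial, with value $-3\beta_iP'(\beta_i)Q_i$ at $\beta_i$. So $q$ is the KdV quasienergy, and $v_i=(dq/dp_*)(\beta_i)$ \cite{FFM}. Together with \eqref{sing} this gives \eqref{ode}, which proves (a).

For $\xi\ge1/\sqrt3$, put $\Sigma=(-\infty,-\xi]$, $p_*=\sqrt{\lambda+\xi}$ and $\Omega_*=-\frac23(\lambda+\xi)^{3/2}$. Then \eqref{onS} still holds, and $\Omega_*$ is continuous in $\xi$ by \eqref{edge}. From \eqref{dm},
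\begin{equation}\label{Ostar}
\partial_\xi\Omega_*=-p_*,\qquad
\Omega_*=-\frac23(\lambda+\xi)^{3/2}-\frac{M_*(\xi)}{2\sqrt\lambda}+O(\lambda^{-3/2}),\qquad M_*=\int_\xi^\infty\av\cU .
\end{equation}

It remains to compute the integral of $D_*=M_*-(\frac12-\xi)_+$. For each averaged KdV conservation law, the $\beta_i$-derivative of the flux is $v_i$ times that of the density \cite{W}. By \eqref{ode} and homogeneity,
\[
\av{\cV^2}_\xi=-2\av\cV,\qquad \av{4\cV^3-3\cV_\theta^2}_\xi=-12\av{\cV^2}.
\]
Integrating from the leading edge gives
\begin{equation}\label{Mstar}
M_*=\frac{\av{\cV^2}-\xi^2}2,\qquad \int_\xi^\infty M_*=\frac{\av{4\cV^3-3\cV_\theta^2}}{24}+\frac{\xi^3}6 .
\end{equation}

Let $\xi\to-\infty$ and put $Y=\cU-1$. By \eqref{tail}, $Y$ and $\cV_\theta^2$ are $O(1/|\xi|)$. We have $D_*=(1-\xi)\av Y+\av{Y^2}/2$ and $D_*'=-\av Y$, so
\[
\Big(\frac{D_*}{1-\xi}\Big)'=\frac{\av{Y^2}}{2(1-\xi)^2}.
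\]
Thus $D_*=O(\xi^{-2})$ and $\av Y=O(|\xi|^{-3})$. The second expression in \eqref{Mstar} therefore equals $\frac12(\frac12-\xi)^2+\frac1{24}+o(1)$. The first gives $\av{\cU(\cU-1)}=2D_*+(1-2\xi)D_*'$. Consequently
\begin{equation}\label{sum}
\int D_*\,d\xi=\frac1{24},\qquad \int\av{\cU(\cU-1)}\,d\xi=\frac16 .
\end{equation}

\section{DERIVATION OF THE SPECTRAL CONSERVATION LAW}\label{s4}

Let $\im\lambda>0$, $\mu=(\xi+\lambda)/s$ and $b=\im\mu$. Let $G(\xi,y)$ be the kernel of $\delta(\mu-\delta^2\partial_\xi^2-U)^{-1}$, and put $g(\xi)=G(\xi,\xi)$. This operator has norm at most $\delta/b$. The resolvent identity gives
\begin{equation}\label{res}
\int|G|^2dy=\frac\delta b|\im g|,\qquad \int G^2dy=-\delta s\,\partial_\lambda g .
\end{equation}

With $\mathcal L=s(\delta^2\partial_\xi^2+U)-\xi$ and $B=-4\delta^2\partial_\xi^3-6U\partial_\xi-3U_\xi$, Eq.~\eqref{U} becomes $12\mathcal L_s=[B,\mathcal L]+sF$. We differentiate $(\lambda-\mathcal L)^{-1}=G/(s\delta)$ in $s$ and restrict to the diagonal. Since $G$ is a product of Weyl solutions,
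\[
[B,G](\xi,\xi)=-(4\mu+2U)g_\xi+(2U_\xi-8/s)g,\qquad
\delta^2g_{\xi\xi\xi}=4(\mu-U)g_\xi+2(\mu-U)_\xi\, g .
\]
Combining these relations gives
\begin{equation}\label{law}
12\,\partial_s\frac gs+\partial_\xi j=\frac1{s\delta}\int G^2F\,dy,\qquad
j=\frac{(12\mu-6U)g-2\delta^2g_{\xi\xi}}s .
\end{equation}

For $U=0$, the propagator of the linear potential gives $g=\gamma(\mu)$, where
\[
\gamma(\mu)=\frac{e^{-i\pi/4}}{2\sqrt\pi}\int_0^\infty\exp\Big(i\mu\zeta+\frac{i\delta^2\zeta^3}{12s^2}\Big)\frac{d\zeta}{\sqrt\zeta}.
\]
As $\delta\to0$, $\gamma$ tends to $1/(2\sqrt\mu)$ with all derivatives, uniformly on horizontal lines. By Plancherel's theorem, $\gamma'$ also converges in $L^2$ on these lines. We compare $g$ with $g^0=\gamma(\mu-U_-\Theta)$. On each half-line, $g^0$ obeys \eqref{law} with constant $U$ and $F$; its flux is denoted by $j^0$.

We need a cutting rule. If two real potentials agree on an interval, their diagonal Green functions differ there by $O(\delta/b)$ in $L^1$. Indeed, imposing Dirichlet conditions at the endpoints changes each $G$ by an operator of rank at most $2$ and norm at most $2\delta/b$.

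Let $J$ be an interval in either half-line. By the cutting rule we may replace $U$ by the constant background of that half-line plus $Z1_J$. With $G_0$ the kernel for that background, we expand
\[
G=G_0+\delta^{-1}G_0Z1_JG_0+\delta^{-2}G_0Z1_J\,G\,Z1_JG_0 .
\]
By \eqref{res} and Schur's test, the diagonal of the second term has $L^p$ norm at most $b^{-1}\sup|\gamma|\,\|Z\|_{L^p}$ for $p=1,2$. The diagonal of the third has $L^1$ norm at most $b^{-2}\int_JZ^2|g^0|$. Outside $J$ their sum is $O(\delta/b)$ in $L^1$, again by cutting.

Thus $g-g^0$ is integrable for each $T$, and it is bounded in $L^1+L^2$ uniformly in $T$. Moreover,
\begin{equation}\label{trace}
\int_J(g-g^0)=-s\int_JZ\,\partial_\lambda g^0+O\Big(b^{-2}\int_JZ^2|g^0|\Big)+O(\delta/b).
\end{equation}

Let $I(s)=s^{-1}\int(g-g^0)\,d\xi$. We subtract the two conservation laws and integrate against $\chi$. The flux terms vanish as $\Lambda\to\infty$, because $\mu\chi'$ is bounded and $g-g^0$ and $Z$ are integrable. The term $G^2(\xi,y)[\Theta(y)-\Theta(\xi)]$ is integrable and antisymmetric, so it drops out. This leaves
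\[
12I_s=j^0(0^-)-j^0(0^+)-F_-\,\partial_\lambda\!\int_{-\infty}^0(g-g^0)\,d\xi-\int\tilde F\,\partial_\lambda g\,d\xi .
\]
The last two terms tend to zero locally uniformly in $s>0$. This follows from \eqref{small}, the bounds just proved and Cauchy's estimate in $\lambda$. The jump of $j^0$ tends to
\[
s^{-3/2}\Big[\frac{6\lambda-3\sqrt s}{\sqrt{\lambda-\sqrt s}}-6\sqrt\lambda\Big]
=12\,\partial_s\frac{\sqrt\lambda-\sqrt{\lambda-\sqrt s}}{\sqrt s}.
\]
Finally, \eqref{small} and \eqref{trace} give $\limsup_T|I(s)|\le C(\lambda)s^{1/4}$. We integrate from $s$ to $1$, let $T\to\infty$, and then let $s\to0$. The result is
\begin{equation}\label{cons}
\lim_{T\to\infty}I(1)=\sqrt\lambda-\sqrt{\lambda-1}-\frac1{2\sqrt\lambda}.
\end{equation}

\section{DISPERSIVE SHOCK WAVES AND COMPARISON WITH THE SELF-SIMILAR SOLUTION}\label{s5}

Now $s=1$. Divide the line into dyadic cells of equal length comparable to $\sqrt\delta$, and extend $V=U-\xi$ periodically from each cell. For each periodic problem, let $\phi_\pm$ be the solutions of $\delta^2\phi''+V\phi=\lambda\phi$ decaying at $\pm\infty$. Put $w_\pm=\mp\delta\phi_\pm'/\phi_\pm$.

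The functions $w_\pm$ have positive imaginary parts and a common mean $p(\xi,\lambda)$, the Floquet exponent of the cell containing $\xi$. The diagonal Green function is $1/(w_++w_-)$, and its mean is $\partial_\lambda p$. The Lyapunov exponent $\re p\ge0$ extends by reflection to a subharmonic function on $\mathbb C$ \cite{JM,DS}. By the cutting rule,
\begin{equation}\label{cell}
\int_J(g-\partial_\lambda p)\,d\xi=O(\sqrt\delta)
\end{equation}
for every bounded interval $J$ with dyadic endpoints.

The Riccati equations are $w_\pm^2\mp\delta w_\pm'=\lambda-V$. Dividing their imaginary parts by $\im w_\pm$ and averaging gives, as in \cite{Ko,DS},
\begin{equation}\label{DS}
2\re p=\im\lambda\,\av{1/\im w_\pm}\ge\im\lambda/\im p .
\end{equation}
Hence $\hat\sigma:=p^2-\lambda+\av V$ has nonnegative imaginary part. It equals $-\av{(w_+-p)^2}$. As $\lambda\to i\infty$, we have $w_+=\sqrt\lambda-V/(2\sqrt\lambda)+o(\lambda^{-1/2})$ in $L^2$. So $\hat\sigma=\int d\sigma(\zeta)/(\zeta-\lambda)$ for a positive measure $\sigma$ of mass $(\av{V^2}-\av V^2)/4$.

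For real $V_0$, put $k=\sqrt{\lambda-V_0}$ and $a_j=\av{(V-V_0)^j}$. Then $p^2-k^2=\hat\sigma-a_1$. Both $p$ and $k$ lie in the first quadrant, so $|p+k|\ge\max(|k|,|p-k|)$. It follows that
\begin{equation}\label{rem}
|p-k|\le\frac{|\hat\sigma-a_1|}{|k|},\qquad
p=k-\frac{a_1}{2k}+\mathcal R,\qquad |\mathcal R|\le\frac{2|\hat\sigma|}{|k|}+\frac{2a_1^2}{|k|^3}.
\end{equation}
In particular $|\mathcal R|\le Ca_2/(|k|\im\lambda)$. After reflection, the mean of $|\mathcal R|$ over any disc of radius $R$ is at most $Ca_2R^{-3/2}$.

\medskip\noindent\emph{The mass ahead of a point.}
Fix a dyadic number $x$. Take $V_0=-\xi$ for $\xi>x$ and $V_0=1-\xi$ for $\xi<x$. By \eqref{small}, $\limsup_T\int_{-\Lambda}^\Lambda a_2\,d\xi$ is bounded independently of $\Lambda$. Along a subsequence, define
\[
\Omega_+=\lim_{\Lambda\to\infty}\lim_{T\to\infty}\Big[\int_x^\Lambda p\,d\xi-\tfrac23(\lambda+\Lambda)^{3/2}\Big],\qquad
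\Omega_-=\lim_{\Lambda\to\infty}\lim_{T\to\infty}\Big[\int_{-\Lambda}^xp\,d\xi+\tfrac23(\lambda-\Lambda-1)^{3/2}\Big],
\]
with $\Lambda$ an integer. The inner limits exist by Montel's theorem. The outer ones exist by \eqref{rem}, once the term containing $a_1$ is integrated by parts using the properties of $D$. This also gives
\begin{equation}\label{Oplus}
\Omega_+=-\frac23(\lambda+x)^{3/2}-\frac{M(x)}{2\sqrt{\lambda+x}}+\frac14\int_x^\infty\frac{M(\xi)\,d\xi}{(\lambda+\xi)^{3/2}}+\mathcal R_+ .
\end{equation}
The last two terms are $O(|\lambda|^{-3/2})$ on the imaginary axis and have disc means $O(R^{-3/2})$. Likewise, $\Omega_--\frac23(\lambda+x-1)^{3/2}\to0$ as $\lambda\to i\infty$.

By \eqref{trace}, the region $|\xi|>\Lambda$ contributes nothing to $I(1)$ in the double limit. So \eqref{cons} and \eqref{cell} give $\partial_\lambda(\Omega_++\Omega_-)=-1/(2\sqrt\lambda)$. The behavior at $i\infty$ fixes the constant:
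\begin{equation}\label{pm}
\Omega_++\Omega_-=-\sqrt\lambda .
\end{equation}

Let $\lambda$ be bounded and $\xi<-\Lambda$, with $\Lambda$ large. We have $2\re k=\im\lambda/\im k$. Using \eqref{DS}, the convexity of the reciprocal and \eqref{rem}, we find
\[
\re(p-k)\ge-\frac{\im\lambda\,|p-k|}{2(\im k)^2}\ge-\frac{C(1+a_2)}{|\xi|^{3/2}},
\]
uniformly as $\im\lambda\to0$. On $(-\Lambda,x)$ we use only $\re p\ge0$. Hence
\[
\re\Omega_-\ge\tfrac23\re(\lambda-\Lambda-1)^{3/2}-C\Lambda^{-1/2}.
\]
Let $\lambda$ tend to a real $\lambda_0$, and then let $\Lambda\to\infty$. By \eqref{pm},
\begin{equation}\label{obst}
\limsup_{\lambda\to\lambda_0}\re\Omega_+\le-\re\sqrt{\lambda_0}.
\end{equation}

The function $\re\Omega_+$ is locally a limit of subharmonic functions bounded in $L^1$, so it extends subharmonically to $\mathbb C$. Take $\Omega_*$ and $\Sigma$ at $\xi=x$, and put $\omega=\re(\Omega_+-\Omega_*)$. This function is subharmonic off $\Sigma$. By \eqref{onS} and \eqref{obst}, its upper limits on $\Sigma$ are nonpositive.

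Thus $\max(\omega,0)$, set to zero on $\Sigma$, is subharmonic on $\mathbb C$. Its means over discs with any fixed center are $O(R^{-1/2})$, by \eqref{Ostar} and \eqref{Oplus}. Therefore $\omega\le0$. The coefficient of $\lambda^{-1/2}$ on the imaginary axis then gives $M(x)\ge M_*(x)$.

By continuity, $D\ge D_*$ everywhere. Comparing \eqref{moment} with \eqref{sum} forces
\[
M=M_* ,
\]
which is the weak convergence in (b).

Now $-\omega$ is a nonnegative harmonic function in the upper half-plane, and it is $O(|\lambda|^{-3/2})$ on the imaginary axis. By Harnack's inequality it vanishes. So $\Omega_+=\Omega_*$, and \eqref{Ostar} gives
\begin{equation}\label{pconv}
\int_Jp\,d\xi\to\int_Jp_*\,d\xi
\end{equation}
for all bounded intervals $J$ with dyadic endpoints, locally uniformly in $\lambda$.

\medskip\noindent\emph{The waveform.}
We follow Kotani's argument \cite{Ko}. Choose $\xi$ uniformly in $J$, and let $V_T(\theta)$ be the value at $\xi+\delta\theta$ of the periodic potential of its cell. The expectations of $\int_{-L}^LV_T^2$ are bounded for each $L$.

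Apply the Prokhorov and Skorokhod theorems to $\xi$, to $V_T\in H^{-1}_{\rm loc}$ and to these norms. We may then assume that, almost surely, $\xi$ converges and $V_T\to V$ weakly in $L^2_{\rm loc}$. Given $\xi$, the law of $V$ is translation invariant, since a shift of $V_T$ only moves $\xi$ cyclically in its cell.

The norms of $V$ on unit intervals stay bounded along sequences tending to $\pm\infty$, so $V$ is in the limit point case. Hence $w_\pm$ converge to the Weyl functions of $V$. Write $g=1/(w_++w_-)$ and
\[
\mathcal K=\Big(\frac1{\im w_+}+\frac1{\im w_-}\Big)|w_++\bar w_-|^2|g|^2=\frac1{\im w_+}+\frac1{\im w_-}+4\im g .
\]
By \eqref{DS}, \eqref{pconv} and Fatou's lemma, for almost every $\xi$ and all $\lambda$,
\[
\mathbb E[\mathcal K\mid\xi]\le4\Big(\frac{\re p_*}{\im\lambda}+\im\partial_\lambda p_*\Big),\qquad
\mathbb E[-\im g\mid\xi]\le-\im\partial_\lambda p_* .
\]

The first bound tends to zero as $\lambda$ approaches the interior of $\Sigma$, by the Cauchy--Riemann equations. The second tends to zero locally uniformly on $\mathbb R\setminus\Sigma$. Almost surely, therefore, $g$ is imaginary almost everywhere on $\Sigma$, and real analytic on $\mathbb R\setminus\Sigma$. By translation invariance this holds at all rational $\theta$.

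The Herglotz function $-g$ behaves as $-1/(2\sqrt\lambda)$ at $i\infty$. Its exponential representation gives, as in \cite{Cr},
\[
g=\frac{\lambda-d(\theta)}{2\sqrt{P(\lambda)}},\qquad \beta_1\le d\le\beta_2 ,
\]
and by continuity this holds for all $\theta$. Substitution into the identity $2gg_{\theta\theta}-g_\theta^2-4(\lambda-V)g^2+1=0$ yields
\[
V=\sum_i\beta_i-2d,\qquad d_\theta^2=4P(d),\qquad d_{\theta\theta}=2P'(d).
\]
So $V$ is a translate of \eqref{cn}. For $\xi>1/\sqrt3$, the same argument gives $g=1/(2\sqrt{\lambda+\xi})$ and $V=-\xi$.

Periodization alters the window $|\theta|\le L$ only for a fraction $O(\sqrt\delta)$ of the points $\xi$. Replacing $U$ by $H$, and $H$ by $h$, does not change the limit law either. Hence $h(\xi+\delta\theta,T)$ converges to a translate of $\cU$ in the same weak sense.

Finally, \eqref{ints} and \eqref{sum} give
\[
\|H-\Theta\|^2=\int H(H-1)+2M_T(0)-\int(H-\Theta)\;\to\;2M_*(0)-\frac13=\int\av{(\cU-\Theta)^2}\,d\xi .
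\]
Weak convergence on every $J$ and convergence of the total norm imply strong convergence, with uniformly small tails. This proves \eqref{main}.

\section{CONCLUSIONS}\label{s6}

Every smooth downward step in the cG equation evolves into the same modulated cnoidal wave, given by \eqref{hod} and \eqref{cn}. Its leading edge is at $\eta=(12A_++4\sqrt3\,\Delta)\sqrt\tau$, ahead of the classical shock at $(12A_++6\Delta)\sqrt\tau$. Its amplitude there is $\sqrt3\,\Delta\tau^{-1/2}$, which decays more slowly than the $\tau^{-2/3}$ law of an isolated cylindrical soliton. Upward steps become rarefaction waves. Thus only two of the planar Gardner wave patterns survive on this scale.

The convergence is in mean square and comes without a rate. It does not determine the phase $\theta_0$ or control any single crest. The early stage, in which the cubic term is of order one, is also not covered. There the numerical description of \cite{AAD} remains the one available.

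\appendix
\section*{Appendix: Energy estimates}

Here $A_\pm$ are arbitrary. Equation \eqref{cG} reads
\[
\psi_\tau=\big(W'(\psi)-\epsilon^2\psi_{\eta\eta}\big)_\eta,\qquad W=-\frac{\psi^3}{\sqrt\tau}+\frac{\psi^4}{2\tau}.
\]
Let $S=S_0(\alpha\eta/\sqrt\tau)$, where $0<\alpha\le1$ and $S_0(y)$ is smooth and equal to $A_\pm$ for $\pm y\ge1$. Put $z=\psi-S$ and $\rho=(W'(S)-\epsilon^2S_{\eta\eta})_\eta-S_\tau$. Then
\[
|S_\eta|\le C\alpha\tau^{-1/2},\qquad |S_\tau|+|\rho|+\tau|\rho_{\eta\eta}|\le C/\tau,
\]
and these functions vanish for $|\eta|>\sqrt\tau/\alpha$. The constants do not depend on $\alpha$.

Define
\begin{gather*}
N=\|z\|^2,\qquad
\mathcal E=\int\Big[\frac{\epsilon^2}2z_\eta^2+W(\psi)-W(S)-W'(S)z\Big]d\eta,\\
X=W'(\psi)-W'(S)-W''(S)z=-\frac{3z^2}{\sqrt\tau}+\frac{6Sz^2+2z^3}\tau .
\end{gather*}
Direct differentiation gives
\begin{align*}
N'&=2\int(S_\eta X+z\rho)\le\Big[C\alpha\Big(1+\frac{\|z\|_\infty}{\sqrt\tau}\Big)+\frac18\Big]\frac N\tau+\frac C{\alpha\sqrt\tau},\\
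\mathcal E'&=\int\Big[(W'(\psi)-W'(S))\rho-\epsilon^2z\rho_{\eta\eta}+S_\tau X+\frac{z^3+3Sz^2}{2\tau^{3/2}}-\frac{z^2(z^2+4Sz+6S^2)}{2\tau^2}\Big]\\
&\le C\tau^{-3/2}\Big(\int|z|^3+N+\frac{\sqrt\tau}\alpha\Big).
\end{align*}

Suppose that $N\le n_0\sqrt\tau$ on an initial time interval, with $n_0\ge1/\alpha$. Let $n_1$ be the maximum of $\tau^{-1/6}\|z_\eta\|^2$ there. From $\|z\|_\infty^2\le\|z\|\|z_\eta\|$ we get
\[
\|z\|_\infty\le(n_0n_1)^{1/4}\tau^{1/6},\qquad \int|z|^3\le n_0^{5/4}n_1^{1/4}\tau^{2/3}.
\]
Initially $N$ and $\mathcal E$ are at most $C/\alpha$. Also $\epsilon^2\|z_\eta\|^2\le2\mathcal E+C\tau^{-1/2}(\int|z|^3+N)$. Integrating the bound on $\mathcal E'$ gives $n_1\le C(n_0^{5/4}n_1^{1/4}+n_0)$. Hence $n_1\le Cn_0^{5/3}$ and $\|z\|_\infty\le Cn_0^{2/3}\tau^{1/6}$.

If $\alpha n_0^{2/3}$ is small, then $N'\le N/(4\tau)+C/(\alpha\sqrt\tau)$. So $N\le C_0\sqrt\tau/\alpha$, with $C_0\ge1$ independent of $n_0$ and $\alpha$. Choosing $n_0=2C_0/\alpha$, and then $\alpha$ small, closes the continuity argument and proves \eqref{apriori}.

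Local existence, uniqueness and persistence of Schwartz decay follow from the energy method \cite{Kato}. The solution continues as long as $z$ is bounded in $H^2$. With $a=6f-6f^2$, the time derivative of $\int(\epsilon^2f_{\eta\eta}^2-\frac53af_\eta^2)$ is $\frac53\int aa'f_\eta^3$ plus damping terms. The $H^1$ bound above and Gronwall's inequality then give the $H^2$ bound on finite intervals. So the solution is global.

To prove (c), take $\alpha=1$ and let $S_0$ be a mollification of $S_r$. Then $\vartheta=\|S_0'(y)(y/2-6S_0(y))\|$ can be made arbitrarily small, and $\|\rho\|=(\vartheta+o(1))\tau^{-3/4}$. Since $S_\eta\ge0$, the bounds \eqref{apriori} give $\int S_\eta X\le O(\tau^{-5/6})$. The identity for $N'$ now yields $\limsup N/\sqrt\tau\le C\vartheta$, with $C$ independent of the mollification. Letting $S_0\to S_r$ completes the proof.

\end{document}
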